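\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\bar{\Omega}}
\newcommand{\ab}{{\alpha\bar{\beta}}}
\newcommand{\zz}{{\zeta\bar{\zeta}}}

\begin{document}
\title[Parabolic complex Monge-Amp\`ere equation]{Weak solutions of the parabolic complex Monge-Amp\`ere equation by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We give short proofs of the theorems of Do Hoang Son on the equation
$\dot u=\log\det(u_\ab)-Au+f(z,t)$ in a strictly pseudoconvex domain, with smooth boundary data and unbounded initial data. The estimates come from explicit barriers and from differentiation along holomorphic vector fields. They use neither Ko\l odziej's theorem nor the earlier theory for bounded initial data.
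\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a bounded smooth strictly pseudoconvex domain $\Omega\subset\C^n$ and numbers $A\geq0$, $0<T<\infty$. This paper concerns the problem
\begin{equation}\label{KRF}
\begin{cases}
\dot u=\log\det(u_\ab)-Au+f(z,t)&\text{on }\Omega\times(0,T),\\
u=\varphi&\text{on }\partial\Omega\times[0,T),\\
u=u_0&\text{on }\Ob\times\{0\},
\end{cases}
\end{equation}
where $\dot u=\partial u/\partial t$ and $u_\ab=\partial^2u/\partial z_\alpha\partial\bar z_\beta$. Throughout, $\varphi,f\in C^\infty(\Ob\times[0,T])$, the function $u_0$ is plurisubharmonic near $\Ob$, and $u_0=\varphi(\cdot,0)$ on $\partial\Omega$.

Hou and Li \cite{HL10} solved \eqref{KRF} for smooth compatible data. Do treated bounded $u_0$ in \cite{Do15a} and unbounded $u_0$ in \cite{Do15b}, and used these results in \cite{Do16} to study general singularities. For the analogous flow on compact K\"ahler manifolds, see \cite{GZ17,DL17,DGL26}.

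Following \cite{Do15b}, we call $u$ a \emph{weak solution} if it is the limit of functions $u_m\in C^\infty(\Ob\times[0,T))$ that are strictly plurisubharmonic in $z$, satisfy the first line of \eqref{KRF}, and decrease to $\varphi$ on $\partial\Omega\times[0,T)$ and to $u_0$ on $\Ob\times\{0\}$. We write $\nu_v(a)$ for the Lelong number of $v$ at $a$, normalized by $\nu_{\log|z|}(0)=1$. For $A>0$ put
\[
k_A(x,t)=\Big(x+\frac{2n}{A}\Big)e^{-At}-\frac{2n}{A},\qquad
\epsilon_A(x)=\frac1A\log\Big(1+\frac{Ax}{2n}\Big),
\]
and put $k_0(x,t)=x-2nt$, $\epsilon_0(x)=x/2n$. The four main theorems of \cite{Do15b} are as follows.

\begin{The}\label{existence}
Problem \eqref{KRF} has exactly one weak solution $u$.
\end{The}

\begin{The}\label{zero}
If $\nu_{u_0}(a)=0$ for all $a\in\Omega$, then $u$ is smooth on $\Ob\times(0,T)$ and satisfies the differential equation there. Moreover, $u=\varphi$ on $\partial\Omega\times[0,T)$, and $u(\cdot,t)\to u_0$ in $L^1(\Omega)$ as $t\to0$.
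\end{The}

\begin{The}\label{nonsmooth}
If $\nu_{u_0}(a)>0$ for some $a\in\Omega$, then no function $v\in C^\infty(\Ob\times(0,T))$ has all of the following properties: it is strictly plurisubharmonic in $z$, it satisfies the differential equation, it equals $\varphi$ on $\partial\Omega\times(0,T)$, and $v(\cdot,t)\to u_0$ in $L^1(\Omega)$ as $t\to0$.
\end{The}

\begin{The}\label{description}
Let $a_1,\dots,a_l\in\Omega$ be distinct, let $N_j\geq n_j>0$, and assume that
\[
\sum_j N_j\log|z-a_j|-C_0\leq u_0\leq\sum_j n_j\log|z-a_j|+C_0\quad\text{on }\Omega.
\]
Set $Q=\big(\Ob\times(0,T)\big)\setminus\bigcup_j\big(\{a_j\}\times(0,\epsilon_A(N_j)]\big)$. Then:
\begin{itemize}
\item[(a)] $u\in C^\infty(Q)$.
\item[(b)] $u(a_j,t)=-\infty$ for $0\leq t<\min\{T,\epsilon_A(n_j)\}$. If $n_j=N_j$, then $\nu_{u(\cdot,t)}(a_j)=k_A(N_j,t)$ for these $t$.
\item[(c)] $u$ satisfies the differential equation on $Q$.
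\item[(d)] $u=\varphi$ on $\partial\Omega\times[0,T)$, and $u(\cdot,t)\to u_0$ in $L^1(\Omega)$ as $t\to0$. Given a bounded domain $\tilde\Omega\Supset\Omega$ and $\epsilon>0$, there is an open set $G$ with $\operatorname{Cap}_{\tilde\Omega}(G)\leq\epsilon$ such that the convergence is uniform on $\Ob\setminus G$.
\end{itemize}
\end{The}

Two slips in the arXiv statement of Theorem \ref{description} have been corrected. First, $n_j$ and $N_j$ are interchanged there in (a) and (b), so that these assertions can contradict each other. The form above is the one proved in \cite{Do15b} and restated in \cite{Do16}. Second, (d) is stated there with the set of uniform convergence open, instead of the exceptional set. That version is false (Remark \ref{counter}).

The proofs in \cite{Do15b} rest on the theory for bounded data in \cite{Do15a}, on Ko\l odziej's theorem \cite{Kol98} with volume--capacity inequalities, and on a weighted form of B\l ocki's computation for $\log|\nabla u|^2$ \cite{Blo09}. We replace these by three arguments.
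\begin{itemize}
\item The derivative of a solution along a holomorphic vector field satisfies the linearized equation with bounded right-hand side. For a field vanishing at the poles, this gives the gradient bound by one use of the arithmetic--geometric mean inequality (Lemma \ref{gradient}).
\item For an affine field, the same identity gives a single barrier lemma (Lemma \ref{barrier}). It yields both the mixed derivative bound and the tangential lower bound on $\partial\Omega$. This replaces the boundary analysis in the style of \cite{CKNS85} that \cite{Do15b} imports from \cite{Do15a}.
\item Comparison with one explicit function at a fixed time gives both the smoothing time and the exact Lelong number (Lemma \ref{lower}).
\end{itemize}
Beyond basic facts on subharmonic functions, we quote only the Hou--Li theorem and the regularity theory of uniformly parabolic equations. In addition, Theorem \ref{zero} uses the classical theorems of Alexandrov and Skoda, and the capacity statement uses quasicontinuity.

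Several ideas are borrowed. Proposition \ref{singular} and Lemmas \ref{dot} and \ref{laplacian} are streamlined from \cite{Do15b}; the two lemmas go back to \cite{Yau78,ST11,GZ17}. The concave function of $u$ in Lemma \ref{gradient} comes from B\l ocki's method. Almost tangent affine fields belong to the approach of Krylov and of \cite{ITW04}, developed in the complex case in \cite{DS25}. Working at a minimum of the tangential Hessian is Trudinger's device \cite{Tru95}. Lower bounds at a fixed time are proved with capacities in \cite{DL17,Do16}, and the use of Alexandrov's estimate for the complex equation is due to Cheng and Yau (see \cite{Blo11}).

\section{Preliminaries}
We fix a smooth defining function $\rho$ of $\Omega$ with $(\rho_\ab)\geq I$ on $\Ob$, and smooth extensions of $\varphi$ and $f$ to $\C^n\times\R$. The letter $C$ denotes positive constants that may depend on $\Omega,T,\varphi,f$ and on the parameters in the statement at hand. In estimates for a family of solutions, $C$ is the same for the whole family.

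\subsection{Reduction to $A=0$}
If $A>0$, set $s=(e^{At}-1)/A$ and $\tilde u(z,s)=e^{At}u(z,t)$, as in \cite{Do16}. Then
\[
\partial_s\tilde u=\dot u+Au=\log\det(\tilde u_\ab)+f-nAt,
\]
with boundary values $e^{At}\varphi$ and the same initial values. Weak solutions correspond to weak solutions. Also $k_A(x,t)=e^{-At}(x-2ns)$, and $t=\epsilon_A(x)$ corresponds to $s=x/2n$. So it suffices to prove the theorems for
\begin{equation}\label{PMA}
\dot u=\log\det(u_\ab)+f .
\end{equation}
From now on $A=0$. Solutions, subsolutions ($\leq$) and supersolutions ($\geq$) of \eqref{PMA} are understood to be strictly plurisubharmonic in $z$. A \emph{regular solution} is a solution in $C^\infty(\Ob\times[0,T))$ that equals $\varphi$ on $\partial\Omega\times[0,T)$. By the equation, its complex Hessian is positive definite up to the boundary.

\subsection{Hou--Li theorem and higher regularity}
Let $C^{2;1}$ denote the class of functions with two continuous derivatives in space and one in time.

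\begin{The}[\cite{HL10}]\label{houli}
Let $\Phi\in C^\infty(\Ob\times[a,T])$. Suppose that $\Phi(\cdot,a)$ is strictly plurisubharmonic on $\Ob$ and that $\Phi$ satisfies \eqref{PMA} on $\partial\Omega\times\{a\}$. Then \eqref{PMA} has a solution in $C^{2;1}(\Ob\times[a,T))$ that equals $\Phi$ on the parabolic boundary.
\end{The}
The subsolution required in \cite{HL10} is $\Phi+K\rho$ with $K$ large.

\begin{The}[Evans--Krylov, Schauder]\label{EK}
Let $U$ be relatively open in $\Ob\times(a,T)$. Let $u\in C^{2;1}(U)$ solve \eqref{PMA} and agree with a smooth function $\Phi$ at the points of $U$ over $\partial\Omega$. If $|u|\leq\Lambda$ and $\Lambda^{-1}I\leq(u_\ab)\leq\Lambda I$, then $u\in C^\infty(U)$. On compact subsets of $U$, each derivative of $u$ is bounded in terms of $\Lambda,U,\Omega,\Phi,f$.
\end{The}
This is the standard uniformly parabolic theory. Indeed, for $\Lambda^{-1}I\leq H\leq\Lambda I$,
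\[
\log\det H=\min\{\operatorname{tr}(BH)-\log\det B-n:\ \Lambda^{-1}I\leq B\leq\Lambda I\}.
\]
With $H=(u_\ab)$, the right side is a concave, uniformly elliptic function of the real Hessian of $u$ (compare \cite{WaY12}). The interior and boundary $C^{2,\alpha}$ estimates \cite{Kry83,WaL92} therefore apply, and Schauder theory \cite{Lie96} gives the rest.

\subsection{Maximum principle}
The difference of a subsolution and a supersolution attains its maximum over a compact cylinder on the parabolic boundary. To see this, subtract $\delta t$, note that no maximum can occur elsewhere, and let $\delta\to0$. We call this the \emph{comparison principle}.

For a regular solution $u$, let $(u^\ab)$ be the transposed inverse of $(u_\ab)$ and put
\[
L\psi=\dot\psi-\sum u^\ab\psi_\ab,\qquad \tau=\sum u^{\alpha\bar\alpha}.
\]
At a maximum of $\psi$ off the parabolic boundary, $L\psi\geq0$. If $L\psi\leq0$ everywhere, the maximum is attained on the parabolic boundary. We have
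\[
Lu=\dot u-n,\qquad L\dot u=\dot f,\qquad L|z|^2=-\tau .
\]
Finally, $\varphi-K\rho$ is superharmonic in $z$ for large $K$. Hence every solution $v$ with boundary values $\varphi$ satisfies
\begin{equation}\label{upper}
v\leq\varphi-K\rho\leq C .
\end{equation}

\section{Some properties of weak solutions}
In this section we prove Theorems \ref{existence} and \ref{nonsmooth}, and we determine the behaviour of the weak solution as $t\to0$.

\begin{Prop}\label{approx}
There are regular solutions $u_m$ with $u_m(\cdot,0)\geq u_0-1$ such that $u_m+3\cdot2^{-m}$ decreases to a weak solution $u$.
\end{Prop}
\begin{proof}
Mollifying $u_0$ and adding small multiples of $|z|^2$ gives smooth strictly plurisubharmonic functions $g_m\searrow u_0$ near $\Ob$. By Dini's theorem we may assume that $|g_m-\varphi(\cdot,0)|\leq2^{-m-1}$ on $\partial\Omega$.

To obtain smoothness at $t=0$, we start the flow slightly earlier. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ near $-1$ and to $0$ on $[0,\infty)$. For $0<\delta<1$ put $h=\log\det((g_m)_\ab)+f(\cdot,-\delta)$ and
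\[
\Phi=\chi(t/\delta)\big(g_m+(t+\delta)h\big)+\big(1-\chi(t/\delta)\big)\varphi .
\]
Theorem \ref{houli} with $a=-\delta$ gives a solution $u_m$. By Theorem \ref{EK}, its restriction to $t\geq0$ is a regular solution.

On $\partial\Omega\times[-\delta,0]$ we have $|\Phi-g_m|\leq2^{-m-1}+C_m\delta$, with $C_m$ independent of $\delta$. After enlarging $C_m$, comparison with $g_m\pm(2^{-m-1}+C_m\delta+C_m(t+\delta))$ gives
\[
|u_m(\cdot,0)-g_m|\leq2^{-m-1}+2C_m\delta\leq2^{-m}
\]
for small $\delta$. A second comparison gives $u_{m+1}\leq u_m+3\cdot2^{-m-1}$. So the solutions $u_m+3\cdot2^{-m}$ decrease, and they have the required limits on the parabolic boundary.
\end{proof}

\begin{Lem}\label{compare}
Let $v$ be a weak solution, or a function with the properties listed in Theorem \ref{nonsmooth}. Let $T'<T$, and let $w\in C^\infty(\Ob\times[0,T'])$ be a supersolution with $w(\cdot,0)\geq u_0$ and $w\geq\varphi$ over $\partial\Omega$. Then $v\leq w$ for $0<t\leq T'$.
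\end{Lem}
\begin{proof}
Suppose $v=\lim v_m$ is a weak solution. By Dini's theorem, $\max(v_m-w,0)\to0$ uniformly on the parabolic boundary, and the comparison principle applies.

In the other case, fix $\delta>0$. By \eqref{upper}, $v\leq w+\delta$ near $\partial\Omega\times\{0\}$. On the remaining compact part of $\Omega$, Hartogs' lemma gives $v(\cdot,s)\leq w(\cdot,s)+\delta$ for all small $s>0$. Compare on $[s,T']$, then let $s\to0$ and $\delta\to0$.
\end{proof}

Taking for $w$ the approximants of a second weak solution proves uniqueness. With Proposition \ref{approx}, this proves Theorem \ref{existence}. It also shows that $u=\varphi$ on $\partial\Omega\times[0,T)$. The next proposition implies Theorem \ref{nonsmooth}, since it forces $v(a,t)=-\infty$ for small $t$.

\begin{Prop}\label{singular}
Let $v$ be as in Lemma \ref{compare}, let $a\in\Omega$, and suppose $\nu=\nu_{u_0}(a)>0$. Then
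\[
v(z,t)\leq(\nu-2nt)\log|z-a|+C\qquad\text{for }0<t<\min\{T,\nu/2n\}.
\]
\end{Prop}
\begin{proof}
Since $\sup_{|z-a|\leq R}u_0$ is convex in $\log R$, we have $u_0\leq\nu\log|z-a|+C$ on $\Ob$. For $0<\delta<1$, the function $\psi=\frac12\log(|z-a|^2+\delta^2)$ satisfies $0<(\psi_\ab)\leq e^{-2\psi}I$. Hence $w=(\nu-2nt)\psi+B(1+t)$ satisfies
\[
\dot w=-2n\psi+B,\qquad\log\det(w_\ab)\leq-2n\psi+n\log\nu .
\]
For $B$ large, independent of $\delta$, Lemma \ref{compare} gives $v\leq w$. Let $\delta\to0$.
\end{proof}

\begin{Lem}\label{dot}
Every regular solution $v$ satisfies
\begin{gather}
v\geq v(\cdot,0)+nt\log t-Ct,\label{below}\\
v-C\leq t\dot v\leq v-v(\cdot,0)+Ct.\label{dotv}
\end{gather}
\end{Lem}
\begin{proof}
The function $v(\cdot,0)+t\rho+nt\log t-Ct$ has complex Hessian at least $tI$. For large $C$ it is therefore a subsolution, and it lies below $v$ on the parabolic boundary. This gives \eqref{below}.

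Let $L$ be the operator associated with $v$. Then $L(t\dot v-v)=t\dot f+n$ and $L(v(\cdot,0))\leq0$. For large $C$, the function $H=t\dot v-v+v(\cdot,0)-Ct$ satisfies $LH\leq0$, and $H\leq0$ on the parabolic boundary. Likewise $H'=t\dot v-v+Ct$ satisfies $LH'\geq0$, and it is bounded below on the parabolic boundary by \eqref{upper}. This gives \eqref{dotv}.
\end{proof}

In particular, for each $s\in(0,T)$ the functions of Proposition \ref{approx} satisfy
\begin{equation}\label{elliptic}
s\log\det((u_m)_\ab)\leq u_m-u_0+C\qquad\text{on }\Omega\times\{s\}.
\end{equation}

\begin{Prop}\label{initial}
As $t\to0$, $u(\cdot,t)\to u_0$ in $L^1(\Omega)$. The convergence is uniform on each compact set $E\subset\Ob$ such that $u_0|_E$ is finite and continuous.
\end{Prop}
\begin{proof}
Put $w_m=u_m+3\cdot2^{-m}$. By \eqref{below},
\[
u_0+nt\log t-Ct\leq u(\cdot,t)\leq w_m(\cdot,t).
\]
As $t\to0$, the right side tends uniformly to $w_m(\cdot,0)$. As $m\to\infty$, $w_m(\cdot,0)$ decreases to $u_0$, hence converges in $L^1$ and, by Dini's theorem, uniformly on $E$.
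\end{proof}

\section{A priori estimates}
Let $S\subset\Omega$ be a finite set, possibly empty, and put
\[
r(z)=\frac12\prod_{a\in S}\frac{|z-a|}{\operatorname{diam}\Omega}\in\Big[0,\frac12\Big],\qquad z\in\Ob.
\]
In this section only, $u$ denotes an arbitrary regular solution with $u(\cdot,0)\geq C_0\log r$. Constants may depend on $S$, $C_0$ and $\epsilon$.

\begin{The}\label{apriori}
For each $\epsilon\in(0,T)$, on $(\Ob\setminus S)\times[\epsilon,T)$,
\[
|u|\leq C|\log r|,\qquad r^CI\leq(u_\ab)\leq r^{-C}I .
\]
\end{The}

By \eqref{upper} and Lemma \ref{dot}, we already know that for $t\geq\epsilon$
\begin{equation}\label{order0}
|u|+|\dot u|\leq C|\log r|,\qquad r^C\leq\det(u_\ab)\leq r^{-C}.
\end{equation}
So it remains to bound $(u_\ab)$ from above. Since $\epsilon$ is arbitrary, in each lemma we may use the earlier bounds for $t\geq\epsilon$ and prove the new one for $t\geq2\epsilon$ or $t\geq3\epsilon$.

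Fix $\delta>0$ such that the collar $V=\{z\in\Ob:\rho\geq-\delta\}$ misses $S$. On $V\times[\epsilon,T)$, the quantities $|u|$ and $|\log\det(u_\ab)|$ are bounded.

For a holomorphic map $X:\C^n\to\C^n$, write $X\psi=d\psi(X)=2\operatorname{Re}\sum X^\gamma\psi_\gamma$. We have
\[
(X^\gamma u_\gamma)_\ab=X^\gamma u_{\gamma\alpha\bar\beta}+\frac{\partial X^\gamma}{\partial z_\alpha}u_{\gamma\bar\beta}.
\]
Contracting with $u^\ab$ and using \eqref{PMA} gives
\begin{equation}\label{field}
L(Xu)=Xf-2\operatorname{Re}\sum\frac{\partial X^\alpha}{\partial z_\alpha}.
\end{equation}
The right side does not involve $u$.

\subsection{Bounds on $\nabla u$}
\begin{Lem}\label{gradient}
$|\nabla u|\leq C$ on $V\times[\epsilon,T)$.
\end{Lem}
\begin{proof}
Fix $t\geq\epsilon$. For large $K$, the function $\varphi+K\rho$ is strictly plurisubharmonic, lies below $u$ on $\partial V$, and has larger Monge-Amp\`ere determinant than $u$ on $V$. So $\varphi+K\rho-u$ has no interior maximum in $V$, and $\varphi+K\rho\leq u$ on $V$. With \eqref{upper}, this bounds $|\nabla u|$ on $\partial\Omega\times[\epsilon,T)$.

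By \eqref{order0}, we can fix an integer $M\geq1$ such that
\begin{equation}\label{M}
|\log r|^ne^{-u}\det(u_\ab)\leq r^{-2M}\qquad\text{for }t\geq\epsilon.
\end{equation}
Given $q\in V$ and a unit vector $\xi\in\C^n$, set
\[
X(z)=\xi\prod_{a\in S}\langle z-a,q-a\rangle^M,
\]
where the Hermitian product is linear in its first argument. Then $|X|\leq Cr^M$, $|L(Xu)|\leq C$, and $X(q)=c\,\xi$ with $c\geq1/C$.

Put $s=t-\epsilon$ and $b=R-e^u-|z|^2$, where the constant $R$ is chosen by \eqref{upper} so that $1\leq b\leq R$. For $T'<T$, let $K$ now denote the maximum of $s^nXu/b$ on $\Ob\times[\epsilon,T']$. It suffices to prove $K\leq C$, because evaluation at $q$ then bounds $du(\xi)$ for $t\geq2\epsilon$.

We may assume $K\geq1$. Then the maximum point has $s>0$ and $z\notin S$. By the boundary estimate we may also assume $z\in\Omega$. The function $s^nXu-Kb$ attains its maximum $0$ at this point, so there
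\[
0\leq L(s^nXu-Kb)=\frac{nKb}{s}+s^nL(Xu)+K\Big(e^u(\dot u-n)-e^u\sum u^\ab u_\alpha u_{\bar\beta}-\tau\Big).
\]
Dividing by $K$ and using \eqref{order0}, we obtain
\[
\sum u^\ab\big(\delta_{\alpha\beta}+e^uu_\alpha u_{\bar\beta}\big)\leq\frac{C|\log r|}{s}.
\]
The matrix in parentheses has determinant $1+e^u\sum|u_\alpha|^2$. By the arithmetic--geometric mean inequality,
\[
\frac{1+e^u\sum|u_\alpha|^2}{\det(u_\ab)}\leq\frac{C|\log r|^n}{s^n}.
\]
Now \eqref{M} gives $s^{n/2}r^M|\nabla u|\leq C$ at the maximum point. Hence $K\leq s^n|X||\nabla u|\leq C$.
\end{proof}

\subsection{Higher order estimates}
Put $v=u-\varphi$, and let $D^2$ denote the real Hessian in $z$. Since $v=0$ on $\partial\Omega$, we have $dv=\sigma\,d\rho$ there, where $d$ is the differential in $z$. By Lemma \ref{gradient}, $|\sigma|\leq C$ for $t\geq\epsilon$. Differentiating $v$ and $\rho$ twice along curves in $\partial\Omega$ gives
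\begin{equation}\label{tangent}
D^2u=D^2\varphi+\sigma D^2\rho\quad\text{on the real tangent space of }\partial\Omega .
\end{equation}
The other second derivatives are controlled by the following lemma.

\begin{Lem}\label{barrier}
Let $p\in\partial\Omega$ have inner unit normal $\eta$, let $2\epsilon\leq t_0<T$, and put $\omega=|z-p|^2+t_0-t$. Let $\xi$ be a unit vector, and let $h(z)$ be a real affine function with coefficients bounded by $C_1$. Suppose that
\begin{equation}\label{touch}
\sigma\,d\rho_p(\xi)\leq h+C_1\omega\quad\text{on }\partial\Omega\times[\epsilon,t_0],
\end{equation}
with equality at $(p,t_0)$. Then $D^2u(\xi,\eta)\leq C$ at $(p,t_0)$, where $C$ also depends on $C_1$.
\end{Lem}
\begin{proof}
Every real linear form is the real part of a complex linear form. Choose a complex linear form $\ell$ with $|\nabla\rho(p)|\operatorname{Re}\ell=D^2\rho_p(\xi,\cdot)$, and set
\[
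X(z)=\xi+\ell(z-p)\,\eta .
\]
Since $d\rho_p(\eta)=-|\nabla\rho(p)|$ and $d\rho_p(i\eta)=0$, the differential of $X\rho$ vanishes at $p$. Hence on $\partial\Omega\times[\epsilon,t_0]$,
\[
Xv=\sigma X\rho=\sigma\,d\rho_p(\xi)+O(|z-p|^2).
\]
Thus $W=Xv-h$ vanishes at $(p,t_0)$ and satisfies $W\leq C\omega$ on $\partial\Omega\times[\epsilon,t_0]$.

On $V\times[\epsilon,t_0]$ we have $W\leq C$ by Lemma \ref{gradient}, and $\tau\geq n\det(u_\ab)^{-1/n}\geq1/C$. So \eqref{field} gives $LW\leq C(1+\tau)\leq C\tau$ there. The function $B=K\omega-K^2\rho$ satisfies
\[
LB\geq(K^2-K)\tau-K .
\]
Moreover $B=K\omega$ on $\partial\Omega$, $B\geq K^2\delta$ where $\rho=-\delta$, and $B\geq K\epsilon$ where $t=\epsilon$. For a large constant $K$, the maximum principle gives $W\leq B$ on $V\times[\epsilon,t_0]$.

Equality holds at $(p,t_0)$, so $dW(\eta)\leq K^2|\nabla\rho(p)|$ there. Finally, $dW(\eta)$ differs from $D^2u(\xi,\eta)$ by bounded terms.
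\end{proof}

\begin{Lem}\label{boundary}
$(u_\ab)\leq CI$ on $\partial\Omega\times[\epsilon,T)$.
\end{Lem}
\begin{proof}
For $n=1$ this is contained in \eqref{order0}, so let $n\geq2$. If $\xi$ is tangent at $p$, then \eqref{touch} holds for $\pm\xi$ with $h=0$. Together with \eqref{tangent}, this bounds every second derivative of $u$ on $\partial\Omega\times[2\epsilon,T)$ except $D^2u(\eta,\eta)$.

Write $u_\zz=\sum u_\ab\zeta_\alpha\bar\zeta_\beta$. We claim that for a small constant $c\in(0,1]$,
\begin{equation}\label{claim}
u_\zz(z,t)\geq c\,(t-2\epsilon)
\end{equation}
for all $z\in\partial\Omega$, all $t\in[\epsilon,T)$ and all unit complex tangent vectors $\zeta$ at $z$.

Suppose not. Then for some $T'<T$, the function $u_\zz-c(t-2\epsilon)$ has a negative minimum over $\epsilon\leq t\leq T'$, attained at some $(p,t_0,\zeta_0)$. Put $\mu=u_{\zeta_0\bar\zeta_0}(p,t_0)$. Since $\mu>0$, we have $t_0>2\epsilon$ and $\mu<cT$.

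Extend $\zeta_0$ to a unit complex tangent field $\zeta(z)$ by projecting onto $\ker\partial\rho(z)$ and normalizing. This field has bounded derivatives on a ball of fixed radius about $p$. By minimality, $u_\zz\geq\mu-(t_0-t)$ at boundary points of this ball for $\epsilon\leq t\leq t_0$. By \eqref{tangent}, this means
\[
\sigma\geq\frac{\mu-(t_0-t)-\varphi_\zz}{\rho_\zz},
\]
with equality at $(p,t_0)$. The right side is smooth in $(z,t)$, with derivatives bounded independently of $u$ and $c$. Expand it at $(p,t_0)$ by Taylor's formula and multiply by $d\rho_p(\eta)<0$. This gives \eqref{touch} for $\xi=\eta$ in the ball. Since $\sigma$ is bounded, \eqref{touch} holds outside the ball as well after enlarging $C_1$.

By Lemma \ref{barrier}, $D^2u(\eta,\eta)\leq C$ at $(p,t_0)$, so the trace of $(u_\ab)$ is bounded there. Its determinant is bounded below, so all its eigenvalues are at least some $c_1>0$ independent of $u$ and $c$. For $c<c_1/T$ this contradicts $\mu<cT$, and \eqref{claim} is proved.

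Now let $t\geq3\epsilon$. At a boundary point, take unitary coordinates whose last basis vector is $\eta$. The block $H=(u_\ab)_{\alpha,\beta<n}$ satisfies $H\geq c\epsilon I$, and the column $y=(u_{\alpha\bar n})_{\alpha<n}$ is bounded. Therefore
\[
u_{n\bar n}=\frac{\det(u_\ab)}{\det H}+y^*H^{-1}y\leq C.\qedhere
\]
\end{proof}

\begin{Lem}\label{laplacian}
$(u_\ab)\leq r^{-C}I$ on $(\Ob\setminus S)\times[\epsilon,T)$.
\end{Lem}
\begin{proof}
Fix a unit vector $\xi$ and put $w=u_{\xi\bar\xi}$. At a given point, choose linear coordinates in which $(u_\ab)=I$, so that $w=\sum|\xi_\beta|^2$ there. Differentiating \eqref{PMA} twice and using the Cauchy--Schwarz inequality, we get
\[
Lw=f_{\xi\bar\xi}-\sum|u_{\xi\alpha\bar\beta}|^2,\qquad\sum|w_\alpha|^2\leq w\sum|u_{\xi\alpha\bar\beta}|^2 .
\]
Hence $L\log w\leq f_{\xi\bar\xi}/w$.

In the original coordinates, $w$ lies between the extreme eigenvalues of $(u_\ab)$. So $1/w\leq\tau$ and $w\leq\tau^{n-1}\det(u_\ab)$. It follows that $L\log w\leq C\tau$ and $\log w-\dot u\leq C(1+\tau)$. Thus, for large $K$, the function
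\[
H=(t-\epsilon)\log w-u+u(\cdot,\epsilon)+K(|z|^2-t)
\]
satisfies, for $t\geq\epsilon$,
\[
LH\leq\log w+C\tau-\dot u+n-K(\tau+1)\leq0 .
\]
By Lemma \ref{boundary}, $H\leq C$ on the parabolic boundary, and hence everywhere. By \eqref{order0}, $\log w\leq C|\log r|$ for $t\geq2\epsilon$.
\end{proof}

This completes the proof of Theorem \ref{apriori}. We now return to the weak solution $u$ and the functions $u_m$ of Proposition \ref{approx}.

\begin{Cor}\label{criterion}
Let $0<s<T$, and suppose that $u_m(\cdot,s)\geq C_0\log r$ with $C_0$ independent of $m$. Then $u$ is smooth and satisfies \eqref{PMA} on $(\Ob\setminus S)\times(s,T)$.
\end{Cor}
\begin{proof}
Apply Theorem \ref{apriori} with $s$ as the initial time, and then Theorem \ref{EK}. By Ascoli's theorem, $u_m\to u$ with all derivatives on compact subsets of $(\Ob\setminus S)\times(s,T)$, and the complex Hessians stay uniformly positive there.
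\end{proof}

\section{Proof of Theorem \ref{zero}}
The boundary and initial values were treated in Section 3, so only smoothness remains.

Alexandrov's estimate \cite[Lemma 9.2]{GT} states that for $v\in C^2(\Omega)\cap C(\Ob)$,
\[
\inf_\Omega v\geq\inf_{\partial\Omega}v-C\Big(\int_{\{D^2v\geq0\}}\det D^2v\Big)^{1/2n}.
\]
Where $D^2v\geq0$, we have $\det D^2v\leq4^n(\det(v_\ab))^2$. This follows from Hadamard's inequality in unitary coordinates that diagonalize $(v_\ab)$. Applying these facts to $u_m(\cdot,s)$ and using \eqref{elliptic} and \eqref{upper}, we obtain for each $s\in(0,T)$
\[
u_m(\cdot,s)\geq-C-C\Big(\int_\Omega e^{-2u_0/s}\Big)^{1/2n}.
\]

By Skoda's theorem \cite{Sko72}, every power of $e^{-u_0}$ is integrable near a point where the Lelong number of $u_0$ vanishes. This applies on $\Omega$ by assumption, and on $\partial\Omega$ because $u_0$ is finite there. So the integral is finite, and Corollary \ref{criterion} applies with $S=\emptyset$. Since $s$ is arbitrary, the theorem follows. \qed

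\section{Proof of Theorem \ref{description}}
\subsection{Smoothness}
\begin{Lem}\label{lower}
Let $0<s<T$, and let $\kappa_j\geq0$ satisfy $\kappa_j>N_j-2ns$ for all $j$. Then, with $C$ independent of $m$,
\[
u_m(z,s)\geq\sum_j\kappa_j\log|z-a_j|-C .
\]
\end{Lem}
\begin{proof}
Choose $\theta\in(0,\frac12)$ such that $\kappa_j\geq N_j-2ns(1-\theta)$ for all $j$, and put
\[
\psi=\sum_j\big(\kappa_j\log|z-a_j|+|z-a_j|^{2\theta}\big),
\]
omitting the logarithm when $\kappa_j=0$. Let $z_0$ be a maximum point of $\psi-u_m(\cdot,s)$ on $\Ob$. It suffices to show that $u_m(z_0,s)\geq\psi(z_0)-C$. This is clear if $z_0\in\partial\Omega$.

The point $z_0$ is none of the $a_j$. Indeed, if $\kappa_j>0$ then $\psi(a_j)=-\infty$. If $\kappa_j=0$, then $|z-a_j|^{2\theta}$ grows faster than linearly away from $a_j$, while all the other terms are smooth there.

So we may assume $z_0\in\Omega\setminus\{a_1,\dots,a_l\}$. The complex Hessian of $|z|^{2\theta}$ is at least $\theta^2|z|^{2\theta-2}I$, and the $a_j$ are distinct. Hence at $(z_0,s)$
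\[
((u_m)_\ab)\geq(\psi_\ab)\geq\theta^2\max_j|z_0-a_j|^{2\theta-2}I\geq\frac1C\prod_j|z_0-a_j|^{2\theta-2}I .
\]
Insert this in \eqref{elliptic} and use the lower bound for $u_0$. We get
\[
u_m(z_0,s)\geq\sum_j\big(N_j-2ns(1-\theta)\big)\log|z_0-a_j|-C\geq\psi(z_0)-C.\qedhere
\]
\end{proof}

Given $s\in(0,T)$, let $S=\{a_j:N_j\geq2ns\}$. Take $\kappa_j=N_j$ for $a_j\in S$ and $\kappa_j=0$ otherwise. By Lemma \ref{lower} and Corollary \ref{criterion}, $u$ is a smooth solution on $(\Ob\setminus S)\times(s,T)$. As $s$ varies, these sets cover $Q$. This proves (a) and (c).

\subsection{Singularity}
The upper bound for $u_0$ gives $\nu_{u_0}(a_j)\geq n_j$. Let $0<t<\min\{T,n_j/2n\}$. Proposition \ref{singular} bounds the Lelong number of $u(\cdot,t)$ at $a_j$ from below. Lemma \ref{lower}, with $m\to\infty$ and then $\kappa_j\searrow N_j-2nt$, bounds it from above. The result is
\[
0<n_j-2nt\leq\nu_{u(\cdot,t)}(a_j)\leq N_j-2nt .
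\]
These inequalities hold at $t=0$ by hypothesis. This proves (b).

\subsection{Continuity at zero}
Choose a domain $\Omega'$ with $\Omega\Subset\Omega'\subset\tilde\Omega$ on which $u_0$ is plurisubharmonic. By the quasicontinuity theorem \cite{BT82}, there is an open set $G\subset\Omega'$ with $\operatorname{Cap}_{\Omega'}(G)\leq\epsilon$ such that the restriction of $u_0$ to $\Ob\setminus G$ is finite and continuous. Since $\operatorname{Cap}_{\tilde\Omega}(G)\leq\operatorname{Cap}_{\Omega'}(G)$, Proposition \ref{initial} proves (d). \qed

\begin{Rem}\label{counter}
The set of uniform convergence in (d) cannot be taken open. Let $\Omega$ be the unit ball, and let $(b_k)$ be dense in the ball $B=\{|z|<1/2\}$. Put
\[
h=\exp\sum_{k\geq1}2^{-k}\log|z-b_k|,\qquad u_0=\log|z|+h .
\]
The function $h$ is plurisubharmonic, locally bounded, and smooth for $|z|>1/2$. So Theorem \ref{description} applies, with $\varphi$ a smooth extension of $u_0|_{\partial\Omega}$. Since $h$ vanishes at every $b_k$ and is positive almost everywhere, $u_0$ is continuous on no nonempty open subset of $B$. But $u(\cdot,t)$ is continuous away from $0$. Hence every open set on which $u(\cdot,t)\to u_0$ uniformly misses $B$, and $B$ has positive capacity.
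\end{Rem}

\begin{thebibliography}{CKNS85}
\bibitem[BT82]{BT82} E. Bedford, B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.
\bibitem[B\l o09]{Blo09} Z. B\l ocki, \emph{A gradient estimate in the Calabi--Yau theorem}, Math. Ann. 344 (2009), 317--327.
\bibitem[B\l o11]{Blo11} Z. B\l ocki, \emph{On the uniform estimate in the Calabi--Yau theorem, II}, Sci. China Math. 54 (2011), 1375--1377.
\bibitem[CKNS85]{CKNS85} L. Caffarelli, J. J. Kohn, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. 38 (1985), 209--252.
\bibitem[DGL26]{DGL26} E. Di Nezza, V. Guedj, C. H. Lu, \emph{Geometric smoothing by the K\"ahler-Ricci flow}, arXiv:2607.08325.
\bibitem[DL17]{DL17} E. Di Nezza, C. H. Lu, \emph{Uniqueness and short time regularity of the weak K\"ahler-Ricci flow}, Adv. Math. 305 (2017), 953--993.
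\bibitem[DS25]{DS25} S. Dinew, M. Sroka, \emph{A priori estimates for the complex Monge-Amp\`ere equation after Krylov}, arXiv:2507.21729.
\bibitem[Do15a]{Do15a} H.-S. Do, \emph{Degenerate complex Monge-Amp\`ere flows on strictly pseudoconvex domains}, arXiv:1501.07167.
\bibitem[Do15b]{Do15b} H.-S. Do, \emph{Weak solution of parabolic complex Monge-Amp\`ere equation}, arXiv:1506.01506.
\bibitem[Do16]{Do16} H.-S. Do, \emph{Weak solution of parabolic complex Monge-Amp\`ere equation II}, arXiv:1605.01879.
\bibitem[GT83]{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem[GZ17]{GZ17} V. Guedj, A. Zeriahi, \emph{Regularizing properties of the twisted K\"ahler-Ricci flow}, J. Reine Angew. Math. 729 (2017), 275--304.
\bibitem[HL10]{HL10} Z. Hou, Q. Li, \emph{Energy functionals and complex Monge-Amp\`ere equations}, J. Inst. Math. Jussieu 9 (2010), 463--476.
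\bibitem[ITW04]{ITW04} N. Ivochkina, N. S. Trudinger, X.-J. Wang, \emph{The Dirichlet problem for degenerate Hessian equations}, Comm. Partial Differential Equations 29 (2004), 219--235.
\bibitem[Ko\l98]{Kol98} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.
\bibitem[Kry83]{Kry83} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.
\bibitem[Lie96]{Lie96} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.
\bibitem[Sko72]{Sko72} H. Skoda, \emph{Sous-ensembles analytiques d'ordre fini ou infini dans $\C^n$}, Bull. Soc. Math. France 100 (1972), 353--408.
\bibitem[ST11]{ST11} G. Sz\'ekelyhidi, V. Tosatti, \emph{Regularity of weak solutions of a complex Monge-Amp\`ere equation}, Anal. PDE 4 (2011), 369--378.
\bibitem[Tru95]{Tru95} N. S. Trudinger, \emph{On the Dirichlet problem for Hessian equations}, Acta Math. 175 (1995), 151--164.
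\bibitem[WaL92]{WaL92} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations II}, Comm. Pure Appl. Math. 45 (1992), 141--178.
\bibitem[WaY12]{WaY12} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations}, Math. Res. Lett. 19 (2012), 939--946.
\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978), 339--411.
\end{thebibliography}
\end{document}
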